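\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\Po}{\mathring{P}}

\begin{document}
\title[XCF on a solid torus with one circle symmetry]{Cross curvature flow on a negatively curved\\ solid torus with one circle symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deblois, Knopf and Young studied cross curvature flow of negatively curved metrics on a solid torus that are invariant under a two-torus. We drop the symmetry about the core and consider complete warped products $\sigma+f^2dz^2$ on $\R^2\times S^1$, where $\sigma$ and $f$ need have no symmetry. We prove that the flow exists for all time and preserves negative curvature. For asymptotically hyperbolic data, we prove that the rescaled flow converges smoothly, at a polynomial rate, to an explicit hyperbolic metric. The initial curvature may be arbitrarily far from constant.
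\end{abstract}
\maketitle

\section{Introduction}

In this note we prove long-time existence and convergence of cross curvature flow (\textsc{xcf}) for a class of negatively curved solid tori whose metrics depend on two space variables. The class contains the complete extensions of the metrics built in the $2\pi$-Theorem of Gromov and Thurston.

Let $P=\operatorname{Ric}-\frac12RG$ be the Einstein tensor of a metric $G$ on a $3$-manifold. Its eigenvalues are the negatives of the principal sectional curvatures, so $G$ is negatively curved exactly when $P>0$. The cross curvature tensor is $h=(\det P)P^{-1}$, and \textsc{xcf} is the equation
\begin{equation}\label{xcf}
\partial_tG=2h .
\end{equation}
Chow and Hamilton \cite{CH} introduced this flow. They conjectured that on a closed manifold it carries every negatively curved metric, after rescaling, to a hyperbolic one.

Buckland \cite{Bu} proved short-time existence on closed manifolds, and Knopf and Young \cite{KY} proved stability of hyperbolic metrics. Convergence is also known for \emph{integrable} metrics on closed manifolds, those whose universal cover embeds isometrically in Minkowski space. This is due to Andrews, Chen, Fang and McCoy \cite{ACFM}; see also \cite{BIS}. Square torus bundles are treated in \cite{MC} and locally homogeneous metrics in \cite{CNS}. The preprint \cite{Li} announces the full conjecture, but it treats $G_{ij}\nabla_lP^{ik}\nabla_kP^{jl}$ as a square, and this term has no sign.

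The closest work to ours is that of Deblois, Knopf and Young \cite{DKY}. They consider diagonal metrics on a compact solid torus that are invariant under both rotations, with Dirichlet data taken from a homothetically expanding hyperbolic metric. The flow is then a system in one space variable. They obtain long-time existence, curvature bounds and monotonicity of an integral $J$, and they conjecture convergence.

We keep only the rotation along the core, and we move the boundary to infinity. For complete warped products with bounded geometry on the universal cover and curvature bounded away from zero, we prove (1) long-time existence and uniqueness, and (2) curvature bounds that are exact for hyperbolic metrics. For asymptotically hyperbolic data we prove (3) that the curvature stays comparable to $-(1+4t)^{-1/2}$, and (4) that the rescaled metrics converge smoothly to a hyperbolic metric, which we identify. We know of no earlier convergence theorem for \textsc{xcf} that allows large, non-integrable data depending on more than one variable. For Ricci flow, warped products over closed surfaces were studied by Lott and Sesum \cite{LS}, and rotationally symmetric asymptotically hyperbolic metrics by Bahuaud and Woolgar \cite{BW}.

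Our results stop short of the Chow--Hamilton conjecture. The remaining symmetry is essential to the proof, and we make no claim about the flow on a closed Dehn filling.

In \S\ref{Dehn} we describe the metrics, and in \S\ref{Plan} the strategy. The evolution equations are derived in \S\ref{Setup}. The theorems are stated in \S\ref{Summary} and proved in \S\ref{Proofs}.

\section{Dehn filling and warped solid tori}\label{Dehn}

Let $\Sigma=\R^2$, $S^1=\R/\mathbb Z$ and $M=\Sigma\times S^1$. We consider metrics
\begin{equation}\label{G}
G=\sigma+f^2dz^2,
\end{equation}
where $\sigma$ is a metric on $\Sigma$ and $f$ is a positive function on $\Sigma$. Such a metric is negatively curved if and only if $\sigma$ is negatively curved and $\nabla^2f>0$. We identify symmetric $2$-tensors with endomorphisms and measure them in the operator norm.

\begin{definition}
A metric \eqref{G} is \emph{admissible} if it is complete, its sectional curvatures lie between two negative constants, and each $\nabla^kP$ is bounded. A smooth solution of \eqref{xcf} is admissible if it consists of admissible metrics, with bounds uniform on compact time intervals.
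\end{definition}

\begin{definition}\label{AH}
An admissible metric is \emph{asymptotically hyperbolic} if $f$ is proper and
\[
|P-G|+\bigl||\nabla\log f|^2-1\bigr|\le Cf^{-2}.
\]
\end{definition}

\begin{example}\label{twopi}
To fill a hyperbolic cusp along a slope of length $\ell_1>2\pi$, Gromov and Thurston use a negatively curved metric $ds^2+F(s)^2d\mu^2+f(s)^2dz^2$ on $D^2\times S^1$, with $\mu\in\R/\mathbb Z$. Near the boundary $s=s_0$ one has $F=\ell_1e^{s-s_0}$ and $f=\ell_2e^{s-s_0}$; see \cite[Theorem 9]{BH}. The same formulas extend the metric to all $s\geq s_0$, and the extension is asymptotically hyperbolic. So is every negatively curved metric \eqref{G} that agrees with it outside a compact set, whether or not it is invariant in $\mu$.
\end{example}

\begin{example}\label{soliton}
Let $a,b>0$ and $\chi=1+4a^2b^2t$. The metrics
\[
\chi^{1/2}ds^2+\chi^{a/2b}e^{2as}dx^2+\chi^{b/2a}e^{2bs}dz^2
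\]
form an admissible solution of \eqref{xcf}. Their principal curvatures are $-\chi^{-1/2}$ times $a^2$, $ab$ and $b^2$. Taking $a\ne b$ shows that convergence to a hyperbolic metric requires some hypothesis beyond admissibility.
\end{example}

\section{Description of the argument}\label{Plan}

The evolution of the largest eigenvalue of $P$ contains the indefinite term $\nabla_2P^{13}\nabla_3P^{12}$, computed in an eigenbasis. For a warped product this term vanishes, and the maximum principle keeps $P$ bounded and positive on finite time intervals. A blow-up argument then bounds the derivatives of $P$. This gives long-time existence.

These bounds degenerate after rescaling, so convergence needs more. The main new estimate is a time-independent bound for the scale-invariant tensor
\[
f^2P-|\nabla f|^2G .
\]
It rests on a scalar quantity $Z$ that satisfies a parabolic equation with no zero-order term. The estimate controls the rescaled flow wherever $f$ is large. Near the core, we combine Gauss--Bonnet with the monotonicity of $J$ to show that the rescaled circles do not collapse. One more maximum principle then keeps the rescaled curvature away from zero, and the decay of $J$ gives convergence.

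\section{Basic equations}\label{Setup}

Let $K_\sigma$ be the Gauss curvature of $\sigma$. On $\Sigma$, put
\begin{gather*}
p=\nabla\log f,\qquad w=|\nabla f|^2,\qquad \rho=-K_\sigma,\qquad B=f^{-1}\nabla^2f,\\
A=(\tr B)\sigma-B,\qquad D=\det B,\qquad q=Ap-\rho p,\qquad Z=\frac{f^2D}{\rho}-w .
\end{gather*}
The tensors $A$ and $B$ have the same eigenvalues, with the eigenvectors interchanged, and $AB=D\sigma$. With respect to $TM=T\Sigma\oplus\R\partial_z$, we have $P=A\oplus\rho$ and $h=\rho B\oplus D$. So \eqref{xcf} becomes
\begin{equation}\label{flow}
\partial_t\sigma=2\rho B,\qquad\partial_tf=Df .
\end{equation}
For an admissible metric with $P\le\Lambda$ we have
\begin{equation}\label{pbound}
|p|^2\le\Lambda .
\end{equation}
Indeed, along a unit-speed geodesic of $\Sigma$, the function $y=f'/f$ satisfies $y'\le\Lambda-y^2$. If $y<-\sqrt\Lambda$ somewhere, then $y$ blows up in finite time. Reversing the geodesic gives the other bound.

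Write $H=\tr h$ and $\Box=P^{kl}\nabla_k\nabla_l$. Chow and Hamilton \cite[\S3]{CH} show that every solution of \eqref{xcf} satisfies
\begin{equation}\label{CHP}
\partial_tP^{ij}=\nabla_k\nabla_l(P^{kl}P^{ij}-P^{ik}P^{jl})-(\det P)G^{ij}-HP^{ij}.
\end{equation}
Let $D_t$ be the time derivative that makes the metric parallel, so that $D_tP^{ij}=\partial_tP^{ij}+2(\det P)G^{ij}$. Recall that $\nabla_kP^{kl}=0$. In an eigenbasis with eigenvalues $a,b,c$, the Ricci identity shows that $-P^{jl}\nabla_k\nabla_lP^{ik}$ is diagonal, with first entry $a^2(b+c)-2abc$. Hence
\begin{equation}\label{P3}
(D_t-\Box)P^{ij}=-\nabla_lP^{ik}\nabla_kP^{jl}-2(\det P)G^{ij}.
\end{equation}
On $\Sigma$ we use the operator $L=D_t-A^{ab}\nabla_a\nabla_b$.

\begin{lemma}\label{eqs}
Under \eqref{flow} one has $\nabla_aA^{ab}=-q^b$ and
\begin{align}
LA^{ab}&=\rho\nabla_pA^{ab}-\nabla_dA^{ac}\nabla_cA^{bd}-\rho(p^aq^b+q^ap^b)-q^aq^b-2\rho D\sigma^{ab},\label{LA}\\
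L\rho&=\langle\rho p-2q,\nabla\rho\rangle+2\rho(\langle p,q\rangle-D),\label{Lrho}\\
LD&=\langle\rho p+2q,\nabla D\rangle+2\rho^2B(p,p)-2\rho D(|p|^2+\tr B),\label{LD}\\
Lf&=-Df,\qquad Lw=-2D(w+f^2\tr B),\label{Lw}\\
LZ&=\langle 2A(\nabla\log\rho-p)-\rho p,\nabla Z\rangle.\label{LZ}
\end{align}
\end{lemma}

\begin{proof}
Let $e_3=f^{-1}\partial_z$. It is parallel along $\Sigma$, and $\nabla_3e_3=-p$. Also $\nabla_3X=\langle p,X\rangle e_3$ for a vector field $X$ lifted from $\Sigma$. Thus $\nabla_3P=q\otimes e_3+e_3\otimes q$, and
\[
\nabla_3\nabla_3P=\nabla_pP-p\otimes q-q\otimes p+2\langle p,q\rangle e_3\otimes e_3 .
\]
The divergence identity is now $\nabla_kP^{kl}=0$, while \eqref{LA} and \eqref{Lrho} are the two blocks of \eqref{P3}.

For \eqref{LD}, diagonalize $A=\operatorname{diag}(\lambda,\nu)$ at a point and put $T_{cab}=\nabla_cA^{ab}$. Then
\[
LD=B_{ab}LA^{ab}-2A^{cd}(T_{c11}T_{d22}-T_{c12}T_{d12}).
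\]
Insert \eqref{LA} and collect the terms quadratic in $T_{111},T_{122},T_{212},q_1$. Since $T_{111}+T_{212}=-q_1$, their sum is
\[
\nu(T_{212}^2-T_{111}^2-q_1^2)-2\lambda T_{122}(T_{111}+T_{212})=2q_1\nabla_1D .
\]
The terms with the indices $1$ and $2$ exchanged give $2q_2\nabla_2D$. What remains is $\rho\nabla_pD-2\rho B(p,q)-2\rho D\tr B$, and $B(p,q)=D|p|^2-\rho B(p,p)$.

The equation for $f$ follows from $A^{ab}B_{ab}=2D$. For $w$, subtract the second of the following identities from the first:
\begin{align*}
\partial_tw&=2Dw+2f\langle\nabla f,\nabla D\rangle-2\rho B(\nabla f,\nabla f),\\
A^{ab}\nabla_a\nabla_bw&=2f^2D\tr B+4Dw+2f\langle\nabla f,\nabla D\rangle-2\rho B(\nabla f,\nabla f).
\end{align*}

Finally, put $Y=f^2D/\rho$, $\xi=\nabla\log D$ and $\eta=\nabla\log\rho$, so that $\nabla\log Y=2p+\xi-\eta$. Equations \eqref{Lrho}--\eqref{Lw} give
\[
L\log Y=A(\xi+\eta,\nabla\log Y)-\rho\langle p,\xi+3\eta\rangle+2\rho^2D^{-1}B(p,p)-2\rho\tr B .
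\]
Therefore
\[
LZ=2A(\eta-p,\nabla Y)-f^2D\langle p,\xi+3\eta\rangle+2\rho f^2B(p,p)+2Dw .
\]
Write $\nabla Y=\nabla Z+\nabla w$ in the first term, and use $\nabla w=2f^2Bp$. This gives
\[
LZ=2A(\eta-p,\nabla Z)-\rho\langle p,\nabla Y\rangle+\rho\langle p,\nabla w\rangle,
\]
which is \eqref{LZ}.
\end{proof}

\begin{remark}
For an integrable metric, $(\det P)^{1/2}P^{-1}$ is a Codazzi tensor \cite{BIS}. One component of the Codazzi equation reads $\nabla(f\sqrt{D/\rho})=\sqrt{\rho/D}\,B\nabla f$, which says that $Z$ is constant. In Example \ref{twopi}, $Z$ is positive at the core and zero near infinity. So those metrics are not integrable.
\end{remark}

We normalize the flow by
\[
\tau=\tfrac14\log(1+4t),\qquad \tilde G=e^{-2\tau}G,\qquad\text{so that}\qquad\partial_\tau\tilde G=2(\tilde h-\tilde G).
\]
Then $\tilde f=e^{-\tau}f$ and, as endomorphisms, $\tilde P=e^{2\tau}P$. The quantities $w$, $Z$ and $f^2P$ are unchanged.

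\section{Summary of results}\label{Summary}

\subsection{Long-time existence and uniqueness}

\begin{theorem}\label{exist}
Every admissible metric $G_0$ is the initial value of a unique admissible solution of \textsc{xcf} defined for all $t\ge0$.
\end{theorem}

\begin{theorem}\label{deriv}
Suppose that an admissible solution satisfies $\Lambda^{-1}\le P\le\Lambda$ on $[0,T]$. Then for each $k\ge1$,
\[
|\nabla^kP|\le C(k,\Lambda)\min(t,1)^{-k/2}\qquad\text{for }0<t\le T.
\]
\end{theorem}

\subsection{Curvature estimates}

\begin{theorem}\label{bounds}
Suppose that an admissible solution has $0<L_0\le P\le K_0$ at $t=0$. Let $K(t)$ and $\kappa(t)$ solve
\[
K'=-2K\kappa^2,\qquad\kappa'=-2\kappa K^2,\qquad K(0)=K_0,\qquad\kappa(0)=L_0 .
\]
Then
\[
L_0e^{-2K_0^2t}\le\kappa(t)\le P\le K(t)\le K_0 .
\]
\end{theorem}

The two inner inequalities are equalities when $K_0=L_0$. The corresponding bounds in \cite{DKY} are $L_0e^{-4K_0^2t}\le P\le K_0$. For asymptotically hyperbolic data we obtain the true order of decay.

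\begin{theorem}\label{uniform}
If $G_0$ is asymptotically hyperbolic, there is a constant $C$ such that for all $t\ge0$,
\[
\bigl|f^2P-|\nabla f|^2G\bigr|\le C\qquad\text{and}\qquad \frac{C^{-1}}{\sqrt{1+4t}}\le P\le\frac{C}{\sqrt{1+4t}} .
\]
\end{theorem}

\subsection{Convergence to hyperbolic}

\begin{theorem}\label{conv}
Let $G_0=\sigma_0+f_0^2dz^2$ be asymptotically hyperbolic. There is a complete hyperbolic metric $G_\infty$ on $M$ such that, for every $k\ge0$ and $\theta<\frac14$,
\[
\bigl\|(1+4t)^{-1/2}G(t)-G_\infty\bigr\|_{C^k(M,G_0)}\le C_{k,\theta}(1+t)^{-\theta}.
\]
Moreover, $|G_\infty-G_0|_{G_0}\to0$ at infinity. The manifold $(M,G_\infty)$ is the quotient of $\mathbb H^3$ by a pure translation of length $2\pi/m$, where
\[
m=\lim_{r\to\infty}r^{-1}\operatorname{Area}_{\sigma_0}\{f_0\le r\}\in(0,\infty).
\]
\end{theorem}

For every metric in Example \ref{twopi}, the limiting core therefore has length $2\pi\ell_2/\ell_1$.

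\section{Collected proofs}\label{Proofs}

Constants $C$ may change from line to line. For an admissible solution on a compact time interval, $O(X)$ denotes a term bounded by $C|X|$, where $C$ may depend on the solution and the interval.

\subsection{A maximum principle}

\begin{lemma}\label{MP}
Let $G(t)$ be admissible on $[0,T]$. Let $\mu$ be continuous on $\Sigma\times[0,T]$, with $\mu\le C(1+f^2)$ and $\mu(\cdot,0)\le0$. Suppose that near each point where $\mu>0$ there is a smooth function $\phi\le\mu$ which, at that point, satisfies
\[
\phi=\mu\qquad\text{and}\qquad L\phi\le C(|\nabla\phi|+\phi),
\]
with $C$ independent of the point. Then $\mu\le0$.
\end{lemma}

\begin{proof}
Let $d$ be the $\sigma(0)$-distance from a fixed point, and let $\eta=(1+d^2)^{1/2}$. This function is smooth and proper. By Hessian comparison and admissibility, its gradient and Hessian are bounded for $t\in[0,T]$. By \eqref{pbound}, we can fix $b$ so that $(1+f^2)e^{-b\eta}\to0$ at infinity.

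Let $\Phi=\varepsilon e^{Nt+b\eta}$. If $\mu$ ever reaches $\Phi$, there is a first point of contact. At that point $\phi=\Phi$, $\nabla\phi=\nabla\Phi$ and $L\phi\ge L\Phi\ge(N-C)\Phi$. This is impossible when $N$ is large, independently of $\varepsilon$. Now let $\varepsilon\to0$.
\end{proof}

To handle the eigenvalues of $A$ we use test vectors that are allowed to rotate, as in Andrews' tensor maximum principle \cite{An}. Fix a point and a number $\Gamma$. Let $e_1,e_2$ be orthonormal eigenvectors of $A$ there, with eigenvalues $\lambda,\nu$ in either order. Extend $e_1$ to a unit vector field $v$ in space-time such that $\nabla_1v=0$ and $\nabla_2v=\Gamma e_2$ at the point. Put $a=A(v,v)$.

At the point, $\nabla_ca=\nabla_cA^{11}$, $\nabla_2A^{12}=-q_1-\nabla_1a$, and $q_1=(\lambda-\rho)p_1$. Also
\[
La=LA^{11}-4\nu\Gamma\nabla_2A^{12}+2\nu(\lambda-\nu)\Gamma^2 .
\]
So \eqref{LA} yields
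\begin{equation}\label{La}
\begin{split}
La={}&\rho\nabla_pa-(\nabla_1a)^2-(q_1+\nabla_1a)^2-2\nabla_2a\,\nabla_1A^{12}-2\rho p_1q_1-q_1^2\\
&-2\rho D+4\nu\Gamma(q_1+\nabla_1a)+2\nu(\lambda-\nu)\Gamma^2 .
\end{split}
\end{equation}

\subsection{Proofs of long-time existence and uniqueness}

\begin{proof}[Proof of Theorem \ref{bounds}]
Equation \eqref{La} with $\Gamma=0$, and equation \eqref{Lrho}, give
\begin{align*}
La&=-2\lambda(\lambda-\rho)p_1^2-2\det P+O(\nabla a),\\
L\rho&=2\rho\bigl(A(p,p)-\rho|p|^2\bigr)-2\det P+O(\nabla\rho).
\end{align*}
In each line, the first term on the right is nonpositive if the eigenvalue in question is the largest eigenvalue $\lambda_{\max}$ of $P$. It is nonnegative if that eigenvalue is the smallest, $\lambda_{\min}$.

Let $\mu=\max(\lambda_{\max}-K,\ \kappa-\lambda_{\min})$. At a point where $\mu=\lambda_{\max}-K>0$, we have $\det P\ge K\kappa^2-C\mu$. At a point where $\mu=\kappa-\lambda_{\min}>0$, we have $\det P\le\kappa K^2+C\mu$. So Lemma \ref{MP} applies, with $\phi$ one of $a-K$, $\rho-K$, $\kappa-a$, $\kappa-\rho$. Thus $\mu\le0$. The outer inequalities follow directly from the differential equations.
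\end{proof}

\begin{proof}[Proof of Theorem \ref{deriv}]
Given $t_0$ and $Q\ge1$, consider the metrics $Q^2G(t_0+Q^{-2}s)$, and leave the endomorphism $P$ unchanged. Put $\varepsilon=Q^{-2}$. The new metrics have Einstein tensor $\varepsilon P$ and velocity $2\varepsilon h$. Equation \eqref{P3} holds with its last term multiplied by $\varepsilon$.

\emph{Step 1.} Suppose that $|\nabla P|\le3$ in the rescaled metrics for $-1\le s\le0$. We bound the higher derivatives at $s=0$ by Shi's method \cite{Sh}. Differentiating \eqref{P3} gives
\[
(D_s-\Box)\nabla^kP=\sum_{\substack{i+j=k+2\\ i,j\ge1}}\nabla^iP*\nabla^jP+\varepsilon\sum_{i+j+l=k}\nabla^iP*\nabla^jP*\nabla^lP .
\]
Let $u_k=|\nabla^kP|^2$. Suppose that $k\ge2$ and that $u_1,\dots,u_{k-1}$ are bounded on $[s_0,0]$, where $-1\le s_0<0$. Then
\begin{align*}
(\partial_s-\Box)u_{k-1}&\le-\Lambda^{-1}u_k+C,\\
(\partial_s-\Box)u_k&\le-\Lambda^{-1}u_{k+1}+C(1+u_k^{3/2}).
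\end{align*}
Also $|\nabla u_{k-1}||\nabla u_k|\le Cu_ku_{k+1}^{1/2}$. For a large constant $b$, the function $F=(b+u_{k-1})u_k$ therefore satisfies $(\partial_s-\Box)F\le C-F^2/C$.

On functions of $\Sigma$, the operators $\partial_s-\Box$ and $L$ differ by a bounded drift. Apply Lemma \ref{MP} to $(s-s_0)F-C'$, with $C'$ large. This bounds $u_k$ on $[s_0/2,0]$. By induction, every $u_k$ is bounded at $s=0$ in terms of $k$ and $\Lambda$.

\emph{Step 2.} By Step 1, applied with $Q$ a large multiple of $\min(t_0,1)^{-1/2}$, it suffices to prove the case $k=1$. If that case fails, there is a sequence of solutions for which the finite numbers $S_n=\sup\min(t,1)^{1/2}|\nabla P|$ tend to infinity. Choose $(x_n,t_n)$ where at least half of $S_n$ is attained. Rescale about $t_n$ with $Q_n=|\nabla P|(x_n,t_n)$. Then $|\nabla P|=1$ at the base point, and $|\nabla P|\le3$ for $-S_n^2/8\le s\le0$. Step 1 bounds all higher derivatives on compact time intervals.

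In normal coordinates at $x_n$, the rescaled metrics on $\Sigma$ converge smoothly to the static Euclidean plane. By \eqref{pbound}, the rescaled $p$ and $q$ tend to zero. Along a subsequence, $A$ and $\rho$ converge smoothly on compact subsets of $\R^2\times(-\infty,0]$. By Lemma \ref{eqs}, the limits satisfy
\[
\partial_aA^{ab}=0,\qquad\partial_s\rho=\partial_a(A^{ab}\partial_b\rho),\qquad\partial_sD=\partial_a(A^{ab}\partial_bD),
\]
with $\Lambda^{-1}\le A\le\Lambda$. Nash's H\"older estimate \cite{Na}, applied on large cylinders, shows that bounded ancient solutions of such an equation are constant. So $\rho$ and $D$ are constant.

Since $A$ is divergence free, at $s=0$ it is the cofactor matrix of the Hessian of a convex function on $\R^2$. That Hessian has constant determinant $D>0$. By J\"orgens' theorem \cite{Jo}, the function is a quadratic polynomial, so $A$ is constant. The components of $\nabla P$ are $\nabla A$, $\nabla\rho$ and $q$, so this contradicts $|\nabla P|=1$ at the base point.
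\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
For short-time existence we use DeTurck's trick on the universal cover, which has bounded geometry. Compare \cite{Bu}; a gauge adapted to $P$ is suggested in \cite{BIS}. Let $P_0^{ij}$ be the Einstein tensor of $G_0$, and set $W^k=P_0^{ij}\bigl(\Gamma^k_{ij}(G)-\Gamma^k_{ij}(G_0)\bigr)$. The linearization of $2h$ at $G_0$ has principal part
\[
\gamma\mapsto P_0^{kl}(\nabla_k\nabla_l\gamma_{ij}+\nabla_i\nabla_j\gamma_{kl}-\nabla_i\nabla_k\gamma_{jl}-\nabla_j\nabla_k\gamma_{il}).
\]
The principal part of the linearization of $\mathcal L_WG$ cancels the last three terms. So the linearization of
\[
\partial_tG=2h+\mathcal L_WG
\]
at $G_0$ is uniformly parabolic, with scalar principal part. Schauder estimates in uniform charts and the contraction principle give a unique short-time solution, with all derivatives bounded.

By uniqueness, this solution is invariant under the maps $z\mapsto z_0\pm z$. Hence it has the form \eqref{G}, and $W$ is lifted from $\Sigma$. Pulling back by the flow of $-W$ gives an admissible solution of \eqref{xcf}.

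Conversely, suppose an admissible solution of \eqref{xcf} is given. The diffeomorphisms that convert it to a solution of the modified equation are determined by a quasilinear system, whose principal part at the identity is $P_0^{ij}\nabla_i\nabla_j$. This system is solved for a short time in the same way. Uniqueness for \eqref{xcf} follows as in \cite[\S6]{Ha}.

Suppose that the maximal existence time $T$ is finite. Theorems \ref{bounds} and \ref{deriv} bound $P$, $P^{-1}$ and every $\nabla^kP$ up to time $T$. So $G(t)$ converges smoothly to an admissible metric as $t\to T$, and the flow can be continued. Hence $T=\infty$.
\end{proof}

\subsection{Scale-invariant curvature estimates}

From now on, $G_0$ is asymptotically hyperbolic. By Definition \ref{AH}, we can fix $c>0$ such that $|Z|\le c$ and $|f^2P-wG|\le c$ at $t=0$.

\begin{lemma}\label{key}
For all $t\ge0$,
\[
|Z|\le c,\qquad w-3c\le f^2A\le w+c,\qquad |f^2\rho-w|\le12c .
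\]
\end{lemma}

\begin{proof}
On a compact time interval, each of these quantities is $O(f^2)$, so Lemma \ref{MP} is available. The bound on $Z$ follows from \eqref{LZ}.

\emph{The basic identity.} Let $\phi=f^2a-w$, with $a$ as in \eqref{La}. Take $\Gamma=(1+s)p_1$, where $s\in[0,1]$ will be chosen below. Put $\delta=\lambda-\nu$ and $\zeta=\nu-\rho$. At the chosen point, $B=\operatorname{diag}(\nu,\lambda)$ and $\nabla\phi=f^2(\nabla a+2\lambda p-2Bp)$. Modulo $O(f^{-2}\nabla\phi)$, we therefore have
\[
\nabla_1a=-2\delta p_1,\qquad\nabla_2a=0,\qquad q_1+\nabla_1a=(\zeta-\delta)p_1,
\]
while $q_1=(\zeta+\delta)p_1$. By \eqref{Lw},
\[
f^{-2}L\phi=La-2\lambda\bigl(D+A(p,p)\bigr)-4A(p,\nabla a)+2D(|p|^2+\lambda+\nu).
\]
To the same accuracy, the terms after $La$ add up to $2\nu D+6\lambda\delta p_1^2$. Equation \eqref{La} becomes
\[
La=-2\rho D+p_1^2\bigl[-4\rho\delta-2\rho\zeta-6\delta^2-2\zeta^2+4\nu(1+s)(\zeta-\delta)+2\nu\delta(1+s)^2\bigr].
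\]
Add these, and substitute $\rho=\nu-\zeta$ and $\lambda=\nu+\delta$. The result is
\begin{equation}\label{Lphi}
L\phi=2f^2\Bigl\{\zeta D+p_1^2\bigl[\nu\delta s^2+\zeta(2\lambda-\nu+2s\nu)\bigr]\Bigr\}+O(\nabla\phi).
\end{equation}
The sign of $\zeta$ is determined by $Z$, because at the chosen point
\begin{equation}\label{sign}
Z-\phi=f^2\lambda\zeta/\rho .
\end{equation}

\emph{Upper bound for $A$.} Let $\lambda\ge\nu$, and suppose that $\phi>c$ at the point. Then $\zeta<0$ by \eqref{sign}. Take $s=0$. The expression in braces is $\zeta[D+p_1^2(2\lambda-\nu)]\le0$. Lemma \ref{MP} gives $f^2A\le w+c$.

\emph{Lower bound for $A$.} Let $\lambda\le\nu$, and suppose that $\phi<-3c$ at the point. Then $w>3c$, and $0<\zeta<\nu$ by \eqref{sign}. Take $s=\zeta/\nu$. Since $\delta\ge-\nu$, the square bracket in \eqref{Lphi} is at least
\[
-\zeta^2+\zeta(2\lambda-\nu+2\zeta)=\zeta(2\lambda-\rho).
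\]
By the bounds already proved,
\[
\frac\rho\lambda=\frac{f^2\nu}{w+Z}\le\frac{w+c}{w-c}\le2 .
\]
So the expression in braces is nonnegative. Lemma \ref{MP}, with test function $-\phi-3c$, gives $f^2A\ge w-3c$.

\emph{Bounds for $\rho$.} We have $f^2\rho=\det(f^2A)/(w+Z)$. Where $w\ge3c$, this gives
\[
w-7c\le\frac{(w-3c)^2}{w+c}\le f^2\rho\le\frac{(w+c)^2}{w-c}\le w+5c .
\]
Where $w<3c$, the lower bound is trivial. For the upper bound, now let $\phi=f^2\rho-w$. At a point where $\phi>12c$ we must have $w<3c$. Hence $f^2\rho>3(w+c)$ there, and so $A\le\rho/3$ and $B\le\rho/3$. From \eqref{Lrho}, \eqref{Lw} and $\nabla\rho=2(B-\rho)p+f^{-2}\nabla\phi$, we get
\begin{multline*}
L\phi=f^2\bigl\{6\rho B(p,p)+12\rho A(p,p)-8\rho^2|p|^2\\
-10D|p|^2+2D(\tr B-2\rho)\bigr\}+O(\nabla\phi).
\end{multline*}
The expression in braces is negative at such a point. Lemma \ref{MP} gives $\phi\le12c$.
\end{proof}

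\subsection{Analysis at infinity}

By \eqref{flow} we have $f\ge f_0$, so $f$ stays proper. It is strictly convex, so it has exactly one critical point, and its other level sets bound convex discs. Let $\nn=\nabla f/|\nabla f|$, and let $\Po$ be the trace-free part of $P$.

\begin{lemma}\label{infty}
On compact time intervals, $\nabla P\to0$ uniformly at infinity. For all $\tau\geq0$,
\begin{equation}\label{far}
|w-\tilde f^2|\le3c\qquad\text{and}\qquad|\tilde P-\tilde G|\le15c\,\tilde f^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{key} gives $\Po=O(f^{-2})$. All derivatives of $P$ are bounded on compact time intervals, so interpolation on the universal cover gives $\nabla^k\Po\to0$ at infinity. The Bianchi identity $\nabla\tr P=-3\operatorname{div}\Po$ then gives $\nabla^kP\to0$ for $k\ge1$.

Equation \eqref{Lrho} now reads $\partial_t\rho=-2\rho^3+o(1)$ at infinity. Hence $\rho$ tends to $(1+4t)^{-1/2}$ at infinity. By Lemma \ref{key}, so does $|p|^2$. Along a gradient line of $f$, parametrized by the value of $f$,
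\[
\Bigl|\frac{d|p|^2}{df}\Bigr|=\frac{2\,|B(\nn,\nn)-|p|^2|}{f}\le\frac{6c}{f^3}.
\]
Integrating out to infinity gives the first inequality in \eqref{far}. The second follows from Lemma \ref{key}.
\end{proof}

Fix $R$ with $15c/R^2\le1/100$. By \eqref{far}, $\min\tilde f<R$. In the rest of this subsection, all quantities refer to $\tilde G(\tau)$. For $r>\min f$, let $\Theta(r)$ be the total geodesic curvature of the curve $\{f=r\}$. By Gauss--Bonnet,
\[
\Theta(r)=\oint_{f=r}\frac{fA(\nn,\nn)}{\sqrt w}\,ds=2\pi+\int_{f<r}\rho\,dA_\sigma,
\qquad\text{and so}\qquad
\Theta'(r)=\oint_{f=r}\frac{\rho}{\sqrt w}\,ds .
\]
The coarea formula gives, for $\min f<r_1<r_2$,
\begin{equation}\label{GB}
\frac{\Theta(r_1)}{r_1}=\frac{\Theta(r_2)}{r_2}+\int_{r_1<f<r_2}\frac{A(\nn,\nn)-\rho}{f}\,dA_\sigma .
\end{equation}

\begin{lemma}\label{area}
The limit $m=\lim_{r\to\infty}r^{-1}\operatorname{Area}\{f\le r\}$ exists, lies in $(0,\infty)$, and does not depend on $\tau$. For $r\ge R$, we have $\Theta(r)\le2mr$, and the curve $\{f=r\}$ has length at most $4mr$.
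\end{lemma}

\begin{proof}
The quotient $r\Theta'/\Theta$ is a weighted average of $\rho/A(\nn,\nn)$ over $\{f=r\}$. By \eqref{far}, $|(\log(\Theta/r))'|\le31c\,r^{-3}$ for $r\ge R$. So $\Theta/r$ has a finite positive limit $m$, and $\Theta(r)\le2mr$ for $r\geq R$. Since $\rho\to1$ at infinity, $m$ is also the limit of the area ratio. For $r\ge R$, the curve $\{f=r\}$ has geodesic curvature at least $\frac12$, which gives the length bound.

By \eqref{far}, $\partial_\tau\tilde G\to0$ at infinity, uniformly on compact time intervals. So $|\tilde G(\tau)-G_0|_{G_0}\to0$ at infinity, and $m$ does not depend on $\tau$.
\end{proof}

\subsection{Integral convergence to hyperbolic}

We return to the unnormalized flow. Following \cite{CH}, put
\[
u=(\det P)^{1/3},\qquad\psi=\tfrac13\tr P-u,\qquad J=\int_M\psi\,dV .
\]
If $\lambda_1\ge\lambda_2\ge\lambda_3$ are the eigenvalues of $P$, then $\lambda_2+2\sqrt{\lambda_1\lambda_3}\ge3u$. So $3\psi\ge(\sqrt{\lambda_1}-\sqrt{\lambda_3})^2$, and
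\begin{equation}\label{amgm}
(\lambda_1-\lambda_3)^2\le6\psi\tr P .
\end{equation}

\begin{lemma}\label{J}
The integral $J$ is finite, and for $t_1<t_2$,
\[
J(t_2)+\int_{t_1}^{t_2}\!\int_Mu\bigl(\tfrac13H-u^2\bigr)\,dV\,dt\le J(t_1).
\]
The integrand is nonnegative. In particular, the corresponding integral $\tilde J$ for $\tilde G$ satisfies $\tilde J=e^{-\tau}J\le e^{-\tau}J(0)$.
\end{lemma}

\begin{proof}
This is the monotonicity formula of Chow and Hamilton; we must check that there is no contribution from infinity. In \cite[\S\S4 and 6]{CH} they prove the pointwise relations
\[
(\partial_t-\Box)\log\det P=\mathcal Q-2H,\qquad\mathcal Q\ge\tfrac12P(\nabla\log\det P,\nabla\log\det P).
\]
These give $(\partial_t-\Box)u\ge-\frac23Hu$. Combine this with the trace of \eqref{CHP} and with $\partial_t\,dV=H\,dV$ to obtain
\[
\partial_t(\psi\,dV)\le\bigl[\nabla_k\mathcal F^k-u(\tfrac13H-u^2)\bigr]dV,
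\qquad
\mathcal F^k=P^{kl}\nabla_l\psi-\tfrac13\Po^{jl}\nabla_lP^k_j .
\]
The arithmetic-geometric mean inequality for $h$ gives $\frac13H\ge u^2$.

On a compact time interval, $\psi\le C|\Po|^2\le Cf_0^{-4}$. Lemma \ref{area} then shows that $J$ is finite. By Lemma \ref{infty}, $|\mathcal F|\le C|\Po||\nabla P|=o(f_0^{-2})$. The torus $\{f_0=r\}$ has area $O(r^2)$, so the flux of $\mathcal F$ through it tends to zero. Integrate over $\{f_0\le r\}\times[t_1,t_2]$ and let $r\to\infty$.
\end{proof}

\subsection{Analysis of the core}

In the remaining two subsections, all geometric quantities refer to $\tilde G(\tau)$, and constants are independent of $\tau$.

\begin{lemma}\label{core}
There is $\varepsilon_0>0$ such that $f\ge\varepsilon_0$ for all $\tau\ge0$.
\end{lemma}

\begin{proof}
By the divergence theorem, \eqref{far} and Lemma \ref{area},
\[
\int_{f<R}\tr P\,dV=\int_{f<R}(\Delta f+\rho f)\,dA_\sigma\le\oint_{f=R}\sqrt w\,ds+R\,\Theta(R)\le C .
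\]
Let $\varepsilon=\min(\pi/2m,R/2)$, and suppose that $\min f<\varepsilon$ at time $\tau$. Since $\Theta\ge2\pi$, we have $\Theta(\varepsilon)/\varepsilon\ge4m$. On the other hand, \eqref{GB}, \eqref{amgm} and the Cauchy--Schwarz inequality give
\[
\frac{\Theta(\varepsilon)}\varepsilon\le2m+\varepsilon^{-2}\int_{f<R}(\lambda_1-\lambda_3)\,dV\le2m+C\tilde J^{1/2}.
\]
By Lemma \ref{J}, this is impossible for large $\tau$. For bounded $\tau$, we use $f\ge e^{-\tau}\min f_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
The first estimate is contained in Lemma \ref{key}. By \eqref{far} and Lemma \ref{core}, $P$ and $|p|$ are bounded above. It remains to bound $P$ from below on $\{f\le R\}$.

Let $L=\partial_\tau-A^{ab}\nabla_a\nabla_b$ now denote the normalized operator. Normalization adds $4$ to $L\log D$ and $-1$ to $L\log f$. Put $\Psi=\log D-N\log f$, where $N>0$. At a point where $\nabla\Psi=0$, we have $\nabla\log D=Np$. Equations \eqref{LD} and \eqref{Lw} then give
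\begin{multline*}
L\Psi=4+N(1+D)+(N^2+N)A(p,p)+2\rho^2A^{-1}(p,p)\\
-N\rho|p|^2-2\rho(|p|^2+\tr B).
\end{multline*}
Since $A(p,p)\,A^{-1}(p,p)\ge|p|^4$, we have $N^2A(p,p)+2\rho^2A^{-1}(p,p)\ge N\rho|p|^2$. Therefore
\[
L\Psi\ge N-2\rho(|p|^2+\tr B)>0,
\]
provided that $N$ is a sufficiently large constant.

It follows that the minimum of $\Psi$ over the compact set $\{f\le R,\ 0\le\tau\le\tau_1\}$ is attained where $\tau=0$ or $f=R$. At such points $D$ has a positive lower bound independent of $\tau_1$. Since $\varepsilon_0\le f\le R$ on this set, we conclude that $D\ge C^{-1}$. The upper bound for $A$ now gives $A\ge C^{-1}$. Finally, $\rho=D/(|p|^2+Zf^{-2})\ge C^{-1}$.
\end{proof}

\subsection{Proof of convergence}

\begin{proof}[Proof of Theorem \ref{conv}]
For $t_0\ge1$, the metrics $t_0^{-1/2}G(t_0s)$, $\frac12\le s\le1$, solve \eqref{xcf}. By Theorem \ref{uniform}, their curvatures lie between two fixed negative constants. So Theorem \ref{deriv} bounds every $\nabla^kP$ for the normalized flow, uniformly in $\tau$.

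By \eqref{amgm} and Lemma \ref{core}, $\int_\Sigma|\Po|^2dA_\sigma\le C\tilde J$. Interpolate on unit balls of the universal cover, and use $\nabla\tr P=-3\operatorname{div}\Po$. For any $\beta<1$ and $k\ge1$, this gives
\[
|\Po|+|\nabla^kP|\le C_{k,\beta}\tilde J^{\beta/2}.
\]
From any point of $\Sigma$, follow a geodesic along which $f$ is initially nondecreasing. Since $f''\ge C^{-1}f$ and $f\ge\varepsilon_0$, it reaches $\{f\ge e^\tau\}$ within distance $C(1+\tau)$. There $|\rho-1|\le Ce^{-2\tau}$, by \eqref{far}. Hence, everywhere,
\begin{equation}\label{close}
|P-\tilde G|\le C_\beta(1+\tau)\tilde J^{\beta/2}+Ce^{-2\tau}.
\end{equation}
In particular, $P-\tilde G\to0$ uniformly, by Lemma \ref{J}.

We next improve the decay of $\tilde J$. For three numbers $x_i$ close to $1$, the arithmetic mean minus the geometric mean equals $(1+o(1))\frac1{18}\sum_{i<j}(x_i-x_j)^2$. The eigenvalues of $h$ satisfy $h_i-h_j=\lambda_k(\lambda_j-\lambda_i)$ for distinct $i,j,k$. So $u(\frac13H-u^2)\ge\beta\psi$ for large $\tau$. In terms of $\tau$, Lemma \ref{J} then says that
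\[
J(\tau_2)+\beta\int_{\tau_1}^{\tau_2}J\,d\tau\le J(\tau_1)
\]
for large $\tau_1$. Hence $\tilde J=e^{-\tau}J\le C_\beta e^{-(1+\beta)\tau}$.

Since $\beta<1$ is arbitrary, \eqref{close} and the derivative estimates give
\[
|\nabla^k\partial_\tau\tilde G|=2|\nabla^k(h-\tilde G)|\le C_{k,\beta}e^{-\beta\tau}
\qquad\text{for all }k\ge0\text{ and }\beta<1 .
\]
Integrate in $\tau$. The metrics $\tilde G(\tau)$ are uniformly equivalent to $G_0$, and their connections differ from that of $G_0$ by tensors with uniformly bounded derivatives. They converge in each $C^k(M,G_0)$, at rate $e^{-\beta\tau}=(1+4t)^{-\beta/4}$, to a complete hyperbolic metric $G_\infty=\sigma_\infty+f_\infty^2dz^2$.

By \eqref{far}, we also have $|\partial_\tau\tilde G|\le C\min(e^{-\tau/2},f_0^{-2})$. So $|G_\infty-G_0|_{G_0}\to0$ at infinity. Consequently $f_\infty$ is proper, and $G_\infty$ has the same value of $m$ as $G_0$.

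The surface $(\Sigma,\sigma_\infty)$ is the hyperbolic plane, and $\nabla^2f_\infty=f_\infty\sigma_\infty$. Therefore $f_\infty=\ell\cosh s$, where $s$ is the distance from the minimum point and $\ell=\min f_\infty$. This is the quotient of $\mathbb H^3$ by a pure translation of length $\ell$. Finally, $\operatorname{Area}\{f_\infty\le r\}=2\pi(r/\ell-1)$, so $\ell=2\pi/m$.
\end{proof}

\end{document}
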